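\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[small,bf,hang]{caption}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}[1][Proof]
{\par\noindent{\bf #1.} }{\hspace*{\fill}\nolinebreak{$\Box$}\bigskip\par}

\title{\bf New Upper Bounds for the Ramsey Numbers\\
$R(3,K_{13}-e)$ and $R(3,K_{16}-e)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By counting independent triples we prove that $R(3,K_{13}-e)\le 61$ and
$R(3,K_{16}-e)\le 90$. Each of these improves by one an upper bound obtained by
Goedgebeur and Radziszowski in 2013. We also extend their list of bounds by
$R(3,K_{17}-e)\le 101$.

In each case a counterexample would have to be regular. We show that it would contain
three independent vertices without a common neighbor, such that deleting them and their
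neighbors leaves too few edges. The proofs use published lower bounds on the number of
edges in triangle-free Ramsey graphs, and all further calculations can be checked by hand.
The bounds on $R(3,K_k-e)$ for $k=11,12,14,15$ are not improved.
\end{abstract}

\section{Notation and Preliminaries}

We follow the notation of Goedgebeur and Radziszowski \cite{GR}, and write $J_k$ for $K_k-e$.
A $(3,J_k)$-graph is a triangle-free graph in which any $k$ vertices span at least two edges.
It is a $(3,J_k;n)$-graph if it has $n$ vertices, and a $(3,J_k;n,e)$-graph if it also has
$e$ edges. Thus $R(3,J_k)$ is the least $n$ for which there is no $(3,J_k;n)$-graph.
The least size of a $(3,J_k;n)$-graph is $e(3,J_k,n)$. This function is nondecreasing in $n$,
and it is infinite for $n\ge R(3,J_k)$.

Let $G$ be a $(3,J_{k+1};n,e)$-graph. Every neighborhood $N(v)$ is independent, so all degrees
are at most $k$. For an independent set $S$, let $G_S$ be the graph left after deleting $S$
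and all neighbors of its vertices. Then $G_S$ is a $(3,J_{k+1-|S|})$-graph.
We shorten $G_{\{v\}}$ to $G_v$. If $Z(v)$ is the degree sum over $N(v)$, then $G_v$ has
$e-Z(v)$ edges, and so
\begin{equation}\label{eq:vertex}
e-Z(v)\ge e(3,J_k,n-1-\deg v).
\end{equation}
Put $\phi(d)=d^2+e(3,J_k,n-1-d)$. Since $\sum_v Z(v)=\sum_v(\deg v)^2$, adding
(\ref{eq:vertex}) over all vertices gives $ne\ge\sum_v\phi(\deg v)$. This is the deficiency
inequality of Graver and Yackel \cite{GY}. We use it in the following form, where $2B<n$:
\begin{equation}\label{eq:line}
\text{if }\ \phi(d)\ge A+Bd\ \text{ for all }\ 0\le d\le k,\quad\text{then}\quad e\ge\frac{An}{n-2B}.
\end{equation}

Section~2 states the earlier results that we need, and the new bounds.
Section~3 develops the counting method. It is applied to $J_{13}$ in Section~4, and to
$J_{16}$ and $J_{17}$ in Section~5.

\section{Summary of Prior and New Results}

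The values of $R(3,J_k)$ are known for $k\le 10$. McKay, Piwakowski and Radziszowski \cite{MPR}
showed that $37\le R(3,J_{10})\le 38$. Goedgebeur and Radziszowski \cite{GR} then proved
$R(3,J_{10})=37$, and gave upper bounds for $11\le k\le 16$. Their results combine extensive
computations for $k\le 11$ with the deficiency inequality. The next theorem is the only
outside input to our proofs.

\begin{thm}[{\cite[Tables 1 and 3--8]{GR}}]\label{thm:data}
For $k=9,10,\dots,15$, the number $R(3,J_k)$ is at most $31,37,45,53,62,71,80$, respectively.
The entries of Table~\ref{tab:data} are lower bounds on $e(3,J_k,m)$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l}
\hline
$k$&$m$&lower bounds on $e(3,J_k,m)$, in order of increasing $m$\\
\hline
10&28--36&68, 77, 86, 95, 104, 118, 129, 140, 156\\
11&37--44&128, 139, 151, 161, 172, 185, 201, 217\\
12&48--52&222, 237, 252, 266, 280\\
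13&48--54&179, 191, 203, 216, 229, 241, 255\\
  &55--61&269, 283, 299, 316, 333, 350, 366\\
14&53--59&200, 210, 222, 234, 247, 260, 275\\
  &60--70&289, 303, 319, 334, 350, 365, 381, 398, 416, 434, 451\\
15&71--79&398, 415, 432, 449, 468, 486, 505, 524, 543\\
\hline
\end{tabular}
\caption{Edge bounds from \cite{GR}.}
\label{tab:data}
\end{table}

In particular, Theorem~\ref{thm:data} implies that
\begin{align}
e(3,J_{10},m)&\ge 9m-184 &&\text{for } m\ge 28,\label{eq:10}\\
e(3,J_{11},m)&\ge 11m-279 &&\text{for } m\ge 37,\label{eq:11}\\
e(3,J_{13},m)&\ge 12m-397 &&\text{for } m\ge 48,\label{eq:13}\\
e(3,J_{14},m)&\ge 14m-552 &&\text{for } m\ge 56.\label{eq:14}
\end{align}

Since then, Goedgebeur and Van Overberghe \cite{GV} have raised the lower bounds for $J_{12}$ and
$J_{14}$, and Angeltveit \cite{An} has proved $R(3,10)\le 41$ in the classical case.
We are not aware of any improvement of the upper bounds in \cite[Theorem 2(b)]{GR}.
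The survey \cite{SRN} is the general reference for such bounds.

Table~\ref{tab:bounds} shows the new results in bold. Its lower bounds come from
\cite{GR,GV} and from $R(3,J_k)\ge R(3,k-1)$. The case $k=17$ is not treated in \cite{GR},
and the entry 108 follows from the elementary inequality $R(3,J_{17})\le R(3,J_{16})+17$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|ccccccc|}
\hline
$k$&11&12&13&14&15&16&17\\
\hline
lower bound&42&49&55&61&69&74&82\\
previous upper bound&45&53&62&71&80&91&108\\
new upper bound&&&{\bf 61}&&&{\bf 90}&{\bf 101}\\
\hline
\end{tabular}
\caption{Bounds on $R(3,J_k)$ for $11\le k\le 17$.}
\label{tab:bounds}
\end{table}

\begin{thm}\label{thm:main}
{\rm (a)} $R(3,J_{13})\le 61$,\quad
{\rm (b)} $R(3,J_{16})\le 90$,\quad
{\rm (c)} $R(3,J_{17})\le 101$.
\end{thm}

\begin{proof}
Section~4 shows that there is no $(3,J_{13};61)$-graph. Section~5 does the same for
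$(3,J_{16};90)$-graphs and $(3,J_{17};101)$-graphs.
\end{proof}

It was already observed in \cite{GR} that a $(3,J_{13};61)$-graph must be regular, and that
a 15-regular $(3,J_{16};90)$-graph passes the deficiency test. Reducing to the regular case is
also how $R(3,10)\le 42$ was approached in \cite{GR1}, where that case was then settled by computer.
Common neighbors have been used to sharpen edge counts before: Backelin \cite{Ba} derives extra
deficiency from copies of $K_{2,4}$, and Kr\"uger \cite{Kr} proves an edge bound involving the
number of 4-cycles.

Our step is to delete three vertices at a time, and to average only over triples that have
no common neighbor. In the graphs considered here, such triples leave fewer edges than Theorem~\ref{thm:data} allows.

\section{Counting Methods}

Throughout this section $G$ is a $k$-regular $(3,J_{k+1};n)$-graph.

\subsection*{Nonadjacent Pairs}

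For distinct nonadjacent vertices $u$ and $v$, put $C(u,v)=N(u)\cap N(v)$ and
$c(u,v)=|C(u,v)|$. Let $p(u,v)$ be the number of edges inside $N(u)\cup N(v)$.
As $G$ has no triangles, each of these edges joins $N(u)\setminus N(v)$ to $N(v)\setminus N(u)$.

When a vertex $v$ is fixed, $y$ and $z$ range over the $n-k-1$ vertices of $G_v$.
We then write $c_y=c(v,y)$ and $p_y=p(v,y)$, and likewise for other functions of pairs.
We also set
$$x_y=(c_y-2)(c_y-3)\ge 0.$$

\begin{lem}\label{lem:pairs}
For every vertex $v$ the following hold.
\begin{enumerate}
\item[{\rm (a)}] $c_y\ge 2$, and $p_y=\sum_{z\sim y}c_z$, where the sum is over the $k-c_y$
neighbors of $y$ in $G_v$.
\item[{\rm (b)}] $\sum_y c_y=k(k-1)$ and $\sum_y(p_y+x_y)=k(k-1)(k-5)+6(n-k-1)$.
\item[{\rm (c)}] $G_{\{v,y\}}$ has $n-2k-2+c_y$ vertices and $nk/2-2k^2+kc_y+p_y$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
The $k+1$ vertices of $N(v)\cup\{y\}$ span exactly $c_y$ edges, so $c_y\ge2$.
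The set $N(y)\setminus N(v)$ lies in $G_v$, and each $z$ in it has $c_z$ neighbors in $N(v)$.
This proves (a).

Each vertex of $N(v)$ has $k-1$ neighbors in $G_v$, which gives the first sum in (b).
By (a) we have $\sum_y p_y=\sum_z c_z(k-c_z)$. The second sum follows from
$c(k-c)+(c-2)(c-3)=(k-5)c+6$.

For (c), the set $U=N(v)\cup N(y)$ has $2k-c_y$ vertices. The deleted edges are those
meeting $U$, and there are $k|U|-p_y$ of them.
\end{proof}

\subsection*{Scattered Triples}

Call a set $S$ of three vertices {\em scattered} if it is independent and no vertex is adjacent
to all of $S$. For a function $g$ on pairs, $g(S)$ denotes its sum over the three pairs in $S$.
For a scattered triple $S=\{u,v,w\}$ define
$$\mu(S)=\sum_{a\in C(u,v)}\big(c(a,w)-2\big)+\sum_{a\in C(u,w)}\big(c(a,v)-2\big)
+\sum_{a\in C(v,w)}\big(c(a,u)-2\big).$$
All pairs occurring here are nonadjacent, because $S$ is scattered.

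\begin{lem}\label{lem:triple}
If $S$ is scattered, then $G_S$ has $n-3k-3+c(S)$ vertices and
$$nk/2-3k^2+(k-2)c(S)+p(S)-\mu(S)$$
edges.
\end{lem}

\begin{proof}
Let $U$ be the union of the three neighborhoods. Each vertex of $U$ has one or two neighbors
in $S$, so $|U|=3k-c(S)$. Two adjacent vertices of $U$ have no common neighbor in $S$.
Hence an edge inside $U$ is of one of two kinds. If each of its ends has one neighbor in $S$,
then $p(S)$ counts it once. Otherwise it joins, say, $a\in C(u,v)$ to a neighbor of $w$,
and $p(S)$ counts it twice, in $p(u,w)$ and in $p(v,w)$.

The vertex $a$ lies on exactly $c(a,w)$ edges of the second kind, so there are
$2c(S)+\mu(S)$ such edges in all. Thus $U$ spans $e(U)=p(S)-2c(S)-\mu(S)$ edges, and
$G_S$ has $nk/2-k|U|+e(U)$ edges.
\end{proof}

Let $t(u,v)$ be the number of scattered triples containing the nonadjacent pair $\{u,v\}$.
Equivalently, it is the number of vertices of $G_{\{u,v\}}$ with no neighbor in $C(u,v)$.

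\begin{lem}\label{lem:t}
Let $C=C(u,v)$ and $c=|C|$. Then
\begin{enumerate}
\item[{\rm (a)}] $t(u,v)\le n-2k-2-(k-3)c+\sum_{\{a,b\}\subseteq C}\big(c(a,b)-2\big)$,
\item[{\rm (b)}] $t(u,v)\le R(3,J_{k+1-c})-1-2(k-c)$, provided that $c\le k-2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\in C$, the set $N(a)\setminus\{u,v\}$ has $k-2$ vertices and lies in $G_{\{u,v\}}$.
The sets for $a$ and $b$ share $c(a,b)-2$ vertices. Now (a) follows from
Lemma~\ref{lem:pairs}(c) and the Bonferroni inequality for the union of these $c$ sets.

The set $C$ is independent, so $G_C$ is a $(3,J_{k+1-c})$-graph. It contains
$N(u)\setminus C$, $N(v)\setminus C$ and the vertices counted by $t(u,v)$.
These three sets are disjoint, which gives (b).
\end{proof}

Through Lemma~\ref{lem:triple}, a lower bound on $e(3,J_{k-2},m)$ becomes an upper bound on
$\mu(S)$. The next lemma compares it with the average of $\mu(S)$. For a fixed $v$ put
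\begin{align*}
f_y&=(c_y-2)\binom{k-c_y}{2}-\binom{c_y}{2}(p_y-2k+2c_y),\\
h_y&=n-2k-8-(k-6)c_y+\tfrac12(c_y+2)x_y.
\end{align*}

\begin{lem}\label{lem:main}
Let $\lambda\ge0$, and let $q$ be a function on unordered nonadjacent pairs such that
$\mu(S)\le\lambda+q(S)$ for all scattered triples $S$. Then some vertex $v$ satisfies
$$\sum_y f_y\le\frac{\lambda}{6}\sum_y h_y+\frac12\sum_y q_yt_y.$$
\end{lem}

\begin{proof}
For $y$ in $G_v$, let $m(v,y)$ be the number of pairs in $N(v)$ that form a scattered triple
with $y$. Collecting equal terms in the definition of $\mu$ gives
$$\sum_S\mu(S)=\sum_v\sum_y(c_y-2)\,m(v,y),$$
where $S$ runs over the scattered triples. Every pair in $N(v)\setminus N(y)$ forms an
independent triple with $y$. This triple is scattered unless some neighbor $z$ of $y$ is
adjacent to both vertices of the pair. Such a $z$ lies in $G_v$, and it accounts for at most
$\binom{c_z}{2}$ pairs. Therefore
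$$m(v,y)\ge\binom{k-c_y}{2}-\sum_{z\sim y}\binom{c_z}{2}.$$
Multiply this by $c_y-2\ge0$ and sum over $y$. By Lemma~\ref{lem:pairs}(a), we have
$\sum_{y\sim z}(c_y-2)=p_z-2k+2c_z$ for each $z$. It follows that
\begin{equation}\label{eq:lower}
\sum_S\mu(S)\ge\sum_v\sum_y f_y.
\end{equation}

On the other hand, a triple contains six ordered pairs, so the hypothesis gives
\begin{equation}\label{eq:upper}
\sum_S\mu(S)\le\frac{\lambda}{6}\sum_v\sum_y t_y+\frac12\sum_v\sum_y q_yt_y.
\end{equation}
Sum Lemma~\ref{lem:t}(a) over all nonadjacent pairs $\{u,v\}$. The conditions
$\{a,b\}\subseteq C(u,v)$ and $\{u,v\}\subseteq C(a,b)$ are equivalent, so the term $c(a,b)-2$
occurs $\binom{c(a,b)}{2}$ times. Hence
$$\sum_v\sum_y t_y\le\sum_v\sum_y\left(n-2k-2-(k-3)c_y+\binom{c_y}{2}(c_y-2)\right)
=\sum_v\sum_y h_y,$$
where we used $\binom c2(c-2)=3(c-2)+\frac12(c+2)(c-2)(c-3)$. Together with
(\ref{eq:lower}) and (\ref{eq:upper}), this shows that the required inequality holds on average
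over $v$.
\end{proof}

\section{Progress on $R(3,J_{13})$}

Suppose that $G$ is a $(3,J_{13};61,e)$-graph, so that $k=12$. By Theorem~\ref{thm:data},
$\phi(d)$ is infinite for $d\le7$. For $d=8,\dots,12$ it is at least $344,347,352,358,366$.
Thus $\phi(d)\ge270+8d$, and (\ref{eq:line}) gives $e\ge366$. Hence $G$ is 12-regular.

Fix a vertex $v$ and put $q_y=p_y+c_y-28$. The graph $G_{\{v,y\}}$ has $35+c_y$ vertices and
$106+11c_y+q_y$ edges, so $q_y\ge0$ by (\ref{eq:11}). Lemma~\ref{lem:pairs}(b) gives
$$\sum_y c_y=132,\qquad \sum_y(q_y+x_y)=1212+132-28\cdot48=0.$$
So $q_y=x_y=0$ for all $y$. Among the 48 vertices of $G_v$, therefore, 12 have
$(c_y,p_y)=(2,26)$ and 36 have $(c_y,p_y)=(3,25)$. This holds for every $v$.

If $S$ is scattered, then by Lemma~\ref{lem:triple} the graph $G_S$ has $22+c(S)\ge28$ vertices
and $18+9c(S)-\mu(S)$ edges. By (\ref{eq:10}) it has at least $14+9c(S)$ edges, so $\mu(S)\le4$.

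We have $(f_y,h_y)=(-6,17)$ when $c_y=2$, and $(f_y,h_y)=(15,11)$ when $c_y=3$.
Thus $\sum_yf_y=468$ and $\sum_yh_y=600$. Lemma~\ref{lem:main} with $\lambda=4$ and $q=0$ now
gives $468\le400$. This contradiction proves Theorem~\ref{thm:main}(a).

\section{Progress on $R(3,J_k)$ for Higher $k$}

In the next two cases the pair counts do not force $c_y\le3$, and we must allow for pairs with
many common neighbors.

\bigskip
\noindent{\bf Upper bound on $R(3,J_{16})$}

\medskip
\noindent
Suppose that $G$ is a $(3,J_{16};90,e)$-graph, so that $k=15$.

\begin{lem}\label{lem:reg}
$G$ is $15$-regular.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:data}, $\phi(d)$ is infinite for $d\le9$. For $d=10,\dots,15$ it is at least
$643,645,649,655,664,674$. Thus $\phi(d)\ge524+10d$, and (\ref{eq:line}) gives $e\ge674$.
If $e=674$, then the degree sum is $15\cdot90-2$. So some vertex $v$ has degree
$d\in\{13,14\}$ and $Z(v)\ge15d-1$. For $d=13$, the graph $G_v$ has 76 vertices and at most
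$480<486$ edges. For $d=14$, it has 75 vertices and at most $465<468$ edges.
Both contradict Table~\ref{tab:data}, so $e=675$.
\end{proof}

Define $q=p+c-36$ on nonadjacent pairs. For every $v$ the graph $G_v$ has 74 vertices, and
Lemma~\ref{lem:pairs}(b) gives
\begin{equation}\label{eq:90}
\sum_yc_y=210,\qquad\sum_y(q_y+x_y)=2544+210-36\cdot74=90.
\end{equation}

\begin{lem}\label{lem:q}
For all $v$ and $y$ we have $q_y\ge0$ and $c_y\le7$. If $c_y=6$ then $q_y\le13$, and if
$c_y=7$ then $q_y\le10$.
\end{lem}

\begin{proof}
The graph $G_{\{v,y\}}$ is a $(3,J_{14};58+c_y,261+14c_y+q_y)$-graph. By
Theorem~\ref{thm:data} we have $c_y\le12$, and for $c_y=2,3,\dots,12$ the number $q_y$ is at least
$$0,\ 0,\ 2,\ 3,\ 5,\ 6,\ 8,\ 11,\ 15,\ 19,\ 22,$$
respectively. In particular, every $z$ satisfies $q_z+x_z\ge\max\{0,4(c_z-3)\}$.
By Lemma~\ref{lem:pairs}(a),
$$\sum_{z\sim y}(c_z-3)=p_y-3(15-c_y)=q_y+2c_y-9.$$
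Keeping only $y$ and its neighbors in the second sum of (\ref{eq:90}), we get
$q_y+x_y+4(q_y+2c_y-9)\le90$, that is,
$$5q_y\le126-8c_y-x_y.$$
The right side is 66 for $c_y=6$ and 50 for $c_y=7$. For $c_y\ge8$ it is at most 32,
which contradicts $q_y\ge8$.
\end{proof}

If $S$ is scattered, then $G_S$ has $42+c(S)\ge48$ vertices and $108+12c(S)+q(S)-\mu(S)$ edges.
By (\ref{eq:13}) it has at least $107+12c(S)$ edges, so $\mu(S)\le1+q(S)$.
Substituting $p_y=36-c_y+q_y$ and expanding, we find
$$f_y=47c_y-102-18x_y-\binom{c_y}{2}q_y,\qquad h_y=52-9c_y+\tfrac12(c_y+2)x_y.$$
By (\ref{eq:90}), $\sum_y(47c_y-102)=2322$ and $\sum_y(52-9c_y)=1958$. Also
$18+(c_y+2)/12\le75/4$. So Lemma~\ref{lem:main} with $\lambda=1$ provides a vertex $v$ with
\begin{equation}\label{eq:final}
1995<2322-\frac{1958}{6}\le\sum_y\left(\frac{75}{4}\,x_y+\beta_yq_y\right),
\qquad\text{where}\quad\beta_y=\binom{c_y}{2}+\frac{t_y}{2}.
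\end{equation}

Table~\ref{tab:beta} bounds $t_y$ and $\beta_y$. For $c_y=2$, Lemmas~\ref{lem:t}(a) and
\ref{lem:q} give $t_y\le34+(7-2)$. The other columns follow from Lemma~\ref{lem:t}(b) and
the Ramsey bounds in Theorem~\ref{thm:data}.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
\hline
$c_y$&2&3&4&5&6&7\\
\hline
$x_y$&0&0&2&6&12&20\\
$t_y\le$&39&37&30&24&18&14\\
$\beta_y\le$&20.5&21.5&21&22&24&28\\
\hline
\end{tabular}
\caption{Bounds for nonadjacent pairs in a $(3,J_{16};90)$-graph.}
\label{tab:beta}
\end{table}

We claim that each term of the sum in (\ref{eq:final}) is at most $22(x_y+q_y)$, or
equivalently that $(\beta_y-22)q_y\le\frac{13}{4}x_y$. For $c_y\le5$ the left side is not positive.
For $c_y=6$, Lemma~\ref{lem:q} bounds it by $2\cdot13\le39$, and for $c_y=7$ by $6\cdot10\le65$.
This proves the claim. By (\ref{eq:90}), the sum in (\ref{eq:final}) is then at most
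$22\cdot90=1980$. This contradiction proves Theorem~\ref{thm:main}(b).

\bigskip
\noindent{\bf Upper bound on $R(3,J_{17})$}

\medskip
\noindent
We first need some edge bounds that are not listed in \cite{GR}.

\begin{lem}\label{lem:edges}
$e(3,J_{15},m)\ge16m-739$ for $m\ge68$, and $e(3,J_{16},84)\ge552$.
\end{lem}

\begin{proof}
For $m\ge71$ the first bound follows from Theorem~\ref{thm:data}. For $m=68,69,70$ that theorem
gives the following lower bounds on $\phi(d)=d^2+e(3,J_{14},m-1-d)$.
$$
\begin{array}{c|cccccccc|c|c}
m&d\le7&8&9&10&11&12&13&14&A+Bd&e\ge\\
\hline
68&338&339&341&347&355&366&379&396&267+8d&350\\
69&352&353&356&360&368&378&391&406&280+8d&365\\
70&368&367&370&375&381&391&403&418&315+6d&381
\end{array}
$$
In each row $\phi(d)\ge A+Bd$, and the last column follows from (\ref{eq:line}).
For a $(3,J_{16};84)$-graph we now have $\phi(d)\ge d^2-16d+589\ge407+11d$ for all integers
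$0\le d\le15$. So (\ref{eq:line}) gives $e\ge407\cdot84/62>551$.
\end{proof}

Suppose that $G$ is a $(3,J_{17};101,e)$-graph, so that $k=16$. By Lemma~\ref{lem:edges},
$\phi(d)\ge d^2+552\ge296+32d$. Hence $e\ge808$ by (\ref{eq:line}), and $G$ is 16-regular.

This time put $q=p-37$. The graph $G_{\{v,y\}}$ has $67+c_y$ vertices and $333+16c_y+q_y$ edges.
So $t_y\le67+c_y$, and $q_y\ge0$ by Lemma~\ref{lem:edges}. Summing over the 84 vertices of $G_v$, we get
$$\sum_yc_y=240,\qquad\sum_y(q_y+x_y)=3144-37\cdot84=36.$$
In particular, $c_y\le8$ and $q_y\le36$. If $S$ is scattered, then $G_S$ has $50+c(S)\ge56$
vertices and $151+14c(S)+q(S)-\mu(S)$ edges. Thus $\mu(S)\le3+q(S)$ by (\ref{eq:14}). Here
$$f_y=54c_y-117-\tfrac12(c_y+41)x_y-\binom{c_y}{2}q_y,\qquad
h_y=61-10c_y+\tfrac12(c_y+2)x_y,$$
with $\sum_y(54c_y-117)=3132$ and $\sum_y(61-10c_y)=2724$. Lemma~\ref{lem:main} with $\lambda=3$
provides a vertex $v$ with
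$$1770=3132-\frac{2724}{2}\le\sum_y\left(\frac{3c_y+84}{4}\,x_y+\frac{c_y^2+67}{2}\,q_y\right).$$
For $2\le c_y\le8$ the coefficient of $x_y$ is at most 27, and that of $q_y$ is at most
$49+\frac35x_y$. Since $\frac35q_y<22$, each term is at most $49(x_y+q_y)$. The sum is therefore
at most $49\cdot36=1764$. This contradiction proves Theorem~\ref{thm:main}(c).

\bigskip
\noindent{\bf The remaining cases}

\medskip
\noindent
We were not able to lower all six upper bounds of \cite{GR}, and the exact value of $R(3,J_k)$
remains open for every $k\ge11$. The case closest to the reach of this method appears to be $J_{14}$.
In a 13-regular $(3,J_{14};70)$-graph, with $q=p+c-29$, the analogue of the second sum in
(\ref{eq:90}) equals 116. This leaves too much room for our estimates to give a contradiction.

\end{document}
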